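\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Non-simple blow-up with a fixed potential]{Non-simple blow-up for the singular Liouville equation with a fixed potential:\\ arbitrary multiplicity and arbitrary domains}
\author{Claude}
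\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
$$-\Delta u=\la V(x)e^u-4\pi N\bm\de_0\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega .$$
For every integer $N\ge1$ and every smooth bounded planar domain containing $0$, we give conditions on finitely many derivatives of $V$ at $0$ which produce a family of solutions with non-simple blow-up as $\la\to0^+$. The potential does not depend on $\la$, no symmetry is assumed, and the conditions can always be met by a polynomial. This extends a theorem of D'Aprile, Wei and Zhang for $N=1$, the unit disc and even potentials. We also find two less degenerate mechanisms. They impose a single equation on the derivatives of $V$ when $N=1$, and three equations when $N\ge8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2\simeq\C$ be a smooth bounded domain with $0\in\Omega$, and let $N\geq1$ be an integer. This paper deals with the problem
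\beq\label{eq}
\left\{\begin{aligned}&-\Delta u=\la V(x)e^u-4\pi N\bm\de_0&&\hbox{in }\Omega,\\&\ u=0&&\hbox{on }\partial\Omega,\end{aligned}\right.
\eeq
for a positive potential $V$ and small $\la>0$. Equations of this form describe conformal metrics with a conical point, as well as self-dual vortices of multiplicity $N$.

Near a regular blow-up point, or near a source of non-integer strength, solutions with bounded mass look like a single bubble \cite{Li,BCLT}. At a source of integer strength there is a second possibility, called \emph{non-simple} blow-up:
\beq\label{ns}\max_{\overline\Omega}\la|x|^2e^{u_\la}\to+\infty .\eeq
Kuo and Lin \cite{KL} and Bartolucci and Tarantello \cite{BT} showed that the solutions then have $N+1$ peaks, close to the vertices of a small regular polygon.

It is harder to decide whether this happens for a given equation. It does not when $V$ is constant \cite{DWZ1}. It can be produced by letting the data move with $\la$: the position of the source \cite{DEM}, its strength \cite{DW}, or the potential \cite{DWZball,DWZ5}. For fixed data, the examples known to us are symmetric and are set in the unit disc $B_1$. One special class is due to D'Aprile \cite{D}. The closest result to ours is that of D'Aprile, Wei and Zhang \cite{DWZ}, who take $N=1$ and an even potential
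\beq\label{old}V(x)=1+2|x|^4+p(x^2)+O(|x|^7),\eeq
where $x^2$ is the complex square and $p$ is a real cubic form satisfying a stability condition. They point out that their method fails for $N\ge2$. The recent papers \cite{DWZ4,DWZ5} construct \emph{simple} blow-up for fixed potentials in $B_1$, and describe the non-simple case as open apart from such special classes.

Here we treat all $N$ and all $\Omega$, without symmetry. The standing hypothesis is:
\begin{enumerate}
\item[(H)] $V\in C^1(\overline\Omega)$ is positive on $\overline\Omega$, independent of $\la$, and $C^\infty$ near $0$.
\end{enumerate}

Some notation is needed for the statements. Let $G(x,x')=-\frac1{2\pi}\log|x-x'|+H(x,x')$ be the Dirichlet Green function of $\Omega$, and put
$$m=N+1,\qquad e_j=e^{2\pi{\rm i}j/m},\qquad h=Ve^{-4\pi NG(\cdot,0)},\qquad \nu=\frac{V(0)}{8m^2}e^{4\pi(N+2)H(0,0)} .$$
For distinct points $\xi_1,\dots,\xi_m\in\Omega\setminus\{0\}$ set
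$$\Gamma_j=8\pi H(\xi_j,\xi_j)+8\pi\sum_{i\ne j}G(\xi_i,\xi_j),\quad \mu_j=\frac{h(\xi_j)e^{\Gamma_j}}8,\quad \Phi=\sum_j\Big(\log h(\xi_j)+\frac{\Gamma_j}2\Big).$$
Thus $\Phi$ is the Kirchhoff--Routh function of the problem. A configuration close to a small regular polygon can be written as
$$\xi_j=\beta e_je^{t_j},\qquad \beta\in\C,\qquad t\in T:=\Big\{t\in\C^m:\sum t_j=0\Big\}.$$
In these variables $\Phi$ is smooth near $(0,0)$. For small $\beta$ it has a unique small critical point $t(\beta)$ with respect to $t\in T$ (see Lemma \ref{poly}). We define
$$\Psi(\beta)=\Phi(\beta,t(\beta))-\Phi(0,0),\qquad \Lambda(\beta)=\sum_j\mu_j\,\Delta\log V(\xi_j)\Big|_{t=t(\beta)} .$$
The function $\Psi$ is smooth near $0$, and $\Psi(e_1\beta)=\Psi(\beta)$. Its Taylor polynomial of any degree is obtained, by the implicit function theorem, from those of $V$ and $H$ of the same degree.

We say that \eqref{eq} has a \emph{non-simple family with vertex $\beta_\la$} if $\beta_\la\to0$, $\la=o(|\beta_\la|^{2m})$, and for every small $\la$ there are a solution $u_\la$ and points $\xi_j=\beta_\la e_j(1+o(1))$ such that
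\beq\label{profile}
u_\la+4\pi NG(x,0)=\sum_{j=1}^m\Big(-2\log\big(\la\mu_j+|x-\xi_j|^2\big)+8\pi H(x,\xi_j)\Big)+o(1)
\eeq
uniformly in $\Omega$, and $\la Ve^{u_\la}\to8\pi m\bm\de_0$ as measures. Since $\mu_j$ is of order $|\beta_\la|^{-2N}$, such a family satisfies \eqref{ns}.

\begin{thm}\label{thA}
Let $N\ge1$. Assume {\rm(H)} and
$$\Delta\log V(x)=O(|x|^{2N}),\qquad \Psi(\beta)=O(|\beta|^{3m}).$$
Write the Taylor term of degree $3m$ of $\Psi$ as $Q(\beta^m)$, with $Q$ positively homogeneous of degree $3$. Then the limit
$$\gamma=\lim_{r\to0}\frac1{\pi r^m}\int_0^{2\pi}\Lambda(re^{{\rm i}\varphi})e^{{\rm i}m\varphi}d\varphi$$
exists. If $\zeta_0\neq0$ is an isolated critical point of $F(\zeta)=Q(\zeta)+\frac14\Re(\bar\gamma\zeta)$ at which $\nabla F$ has nonzero index, then \eqref{eq} has a non-simple family with
$$\beta_\la^m=(\zeta_0+o(1))\sqrt{\la\log(1/\la)} .$$
\end{thm}

This is the general form of the mechanism found in \cite{DWZ}; see Example \ref{exs}(a). The next two theorems show that much less degeneracy is enough.

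\begin{thm}\label{thB}
Let $N\ge3$. Assume {\rm(H)}, $\nabla\Delta\log V(0)\ne0$ and $\Psi=\Psi_n+O(|\beta|^{n+1})$, where $\Psi_n$ is a homogeneous polynomial of degree $n\ge7$ which is negative somewhere. Then \eqref{eq} has a non-simple family with
$$|\beta_\la|^{n+2N-4}\asymp\la\log(1/\la).$$
\end{thm}

\begin{thm}\label{thC}
Let $N=1$. Assume {\rm(H)}, and suppose that a unit vector $\mathbf n$ in the kernel of the Hessian of $\Psi$ at $0$ satisfies
$$\Psi(s\mathbf n)=c_4s^4+O(s^6),\qquad c_4\,\Delta\log V(0)>0 .$$
Then \eqref{eq} has a non-simple family with
$$\beta_\la=(\mathbf n+o(1))\Big(\frac{\nu\,\Delta\log V(0)}{48c_4}\,\la\log\frac1\la\Big)^{1/6}.$$
\end{thm}

Apart from open conditions, Theorem \ref{thC} asks only that a Hessian determinant vanish. This cannot be dropped: by \cite{DWZ4}, for $N=1$ and $\Omega=B_1$, blow-up at $0$ is simple if $0$ is a nondegenerate critical point of $V$. For $N\ge8$ the Taylor polynomial of degree $8$ of $\Psi$ is radial, so Theorem \ref{thB} with $n=8$ asks for three equations, however large $N$ is. We do not claim that the three theorems exhaust all cases of non-simple blow-up.

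The hypotheses can be met on every domain.

\begin{cor}\label{cor}
Let $V_0$ satisfy {\rm(H)} and one of the following:
\begin{enumerate}
\item[(a)] $\Delta\log V_0=O(|x|^{2N})$;
\item[(b)] $N\ge3$ and $\nabla\Delta\log V_0(0)\neq0$;
\item[(c)] $N=1$.
\end{enumerate}
Then there is a real polynomial $\mathcal P$ with $\mathcal P(e_1x)=\mathcal P(x)$, of degree at most $3m$, $8$, $4$ respectively, such that \eqref{eq} with $V=V_0e^{\mathcal P}$ has a non-simple family. Moreover, for every $\Omega$ and every $N\geq1$ there is a polynomial $V$, positive on $\overline\Omega$, for which \eqref{eq} has a non-simple family.
\end{cor}

\begin{ex}\label{exs}
Let $\Omega=B_1$ and $V(0)=1$. The following formulas are checked at the end of Section 6.

(a) Suppose that $\log V=O(|x|^{2m})$ and that, for a real cubic form $p$,
$$\frac1m\sum_j\log V(e_jx)=2|x|^{2m}+p(x^m)+O(|x|^{3m+1}).$$
Then Theorem \ref{thA} applies, and $F(\zeta/4m)$ is a positive multiple of $p+\frac12\Delta p$. For the potentials \eqref{old}, the gradient of $p+\frac12\Delta p$ is the vector field of \cite{DWZ}. So for $N=1$ we recover the existence theorem of that paper, for smooth $V$ and zeros of nonzero index, and evenness is no longer needed.

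(b) For $N\ge3$ and $V=\exp\big(x_1|x|^2-|x|^6/N\big)$ we have
$$\Psi=-\frac{m^2}{2N^2}|\beta|^8-2m|\beta|^{2m}+O(|\beta|^9),$$
so Theorem \ref{thB} applies with $n=8$.

(c) For $N=1$ and $V=e^{-x_2^2}$ we have $\Psi=-2\beta_2^2+4\log(1-|\beta|^4)$, so Theorem \ref{thC} applies.
\end{ex}

\begin{rmk}
Our results conflict with some vanishing theorems in the literature. Consider non-simple blow-up sequences of $\Delta u+|x|^{2N}Ke^u=0$ in a disc, with bounded mass and bounded boundary oscillation, and let $\phi_u$ be the harmonic extension of that oscillation. It is stated in \cite{WZ2} that $\nabla(\log K+\phi_u)(0)\to0$. The same is stated in \cite{DWZ3} for higher derivatives, including those of order three if $N\geq4$. Corollary \ref{cor} with $\Omega=B_1$, $V_0=e^{x_1}$ contradicts the first statement, and Example \ref{exs}(b) contradicts the second.

An explicit example, independent of our proofs, shows that these statements cannot hold in that generality. Liouville's formula with developing map $\big((\frac x{1-x})^m-b\big)/\de$ shows that
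$$u=\log\frac{8m^2\de^2|1-x|^{2N}}{\big(\de^2|1-x|^{2m}+|x^m-b(1-x)^m|^2\big)^2}$$
solves $\Delta u+|x|^{2N}e^u=0$ in $B_{1/2}$, with mass at most $8\pi m$. For $\de=b^2\to0$ the blow-up is non-simple. However $\phi_u\to2N\log|1-x|$, which has nonzero derivatives of every order at $0$.

As for the conclusion $\Delta\log V(0)=0$ of \cite{WZ3}, it holds for all our potentials with $N\ge2$. For $N=1$ it was already noted in \cite{DWZ5} that it needs an extra nondegeneracy assumption. None of these vanishing theorems is used below.
\end{rmk}

The proof is a Lyapunov--Schmidt reduction in the tradition of \cite{DKM,EGP}. Without symmetry one cannot pass to the variable $x^m$, so the $m$ bubbles must move independently. At the same time the approximation must be almost exact near a regular polygon, because the force which fixes the size of the polygon is very weak. We obtain both properties from a conformal coordinate depending on $\beta$ and an ansatz built on one rational function of degree $m$.

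Several ingredients have precedents. Meromorphic functions were used to build approximate solutions in \cite{BP}, and a holomorphic change of variable absorbing the harmonic part of the weight appears in \cite{DEFM}. Polygonal clusters were constructed in \cite{DEM}, and their linearized balance equations were studied in \cite{WZ1}. The quantity $\Lambda$ is that of Chen and Lin \cite{CL}; for its role in the reduced energy see \cite{EF}.

Section 2 contains the construction of the approximate solution and the statement of a reduction theorem, Theorem \ref{red}. The linear theory is in Section 3, the error estimates are in Section 4, and the projected problem is solved in Section 5. Section 6 completes the proofs. Appendix A contains three integral expansions.

\medskip
\noindent{\bf NOTATION}: $C$ denotes positive constants independent of $\la$, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. We write
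$$\ell=\log\frac1\la,\quad r=|\beta|,\quad b=\beta^m,\quad D=\beta\partial_\beta,\quad D_w=w\partial_w,\quad \av f(w)=\frac1m\sum_jf(e_jw).$$
Derivatives in a complex variable are Wirtinger derivatives, gradients in the plane are viewed as complex numbers, and $dx,dz,\dots$ are area elements.

\section{Preliminaries and statement of the reduction theorem}

With $v=u+4\pi NG(\cdot,0)$, problem \eqref{eq} becomes
\beq\label{reg}-\Delta v=\la he^v\ \hbox{ in }\Omega,\qquad v=0\ \hbox{ on }\partial\Omega,\eeq
whose energy is $J(v)=\int_\Omega\big(\frac12|\nabla v|^2-\la he^v\big)$.

\subsection*{Regular polygons}
For small $t\in\C^m$ let
$$z_j=e_je^{t_j},\qquad p_t(z)=\prod_j(z-z_j),\qquad \Phi_0(t)=2N\sum_j\log|z_j|-2\sum_{i\ne j}\log|z_i-z_j| .$$
Let $A$ be the real symmetric matrix with eigenvalue $l(m-l)$ on the vector $(e_j^l)_j$, for $l=0,\dots,N$. It is positive definite on $T\cap\R^m$.

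\begin{lemma}\label{poly}
We have $\sum_j\partial_{t_j}\Phi_0=0$ and
$$\Phi_0(t)=\Phi_0(0)-\Re(t^{\top}At)+O(|t|^3).$$
If $t_j=se_j^l$ with $1\le l\le N$, then $\log|p_t'(z_j)|=\log m+(N-l)\Re t_j+O(|s|^2)$.
\end{lemma}

\begin{proof}
The first identity expresses invariance under complex dilations. Next, $\partial_{t_j}\Phi_0=N-z_jp_t''(z_j)/p_t'(z_j)$. For $t_j=se_j^l$ we have $p_t=z^m-1-msz^l+O(|s|^2)$, and hence
$$Np_t'-zp_t''=-ms\,l(m-l)z^{l-1}+O(|s|^2),\qquad p_t'(z_j)=me_j^{-1}\big(1+(N-l)t_j\big)+O(|s|^2).$$
The claims follow.
\end{proof}

The function $\Phi(\beta,t)-\Phi_0(t)$ is smooth near $(0,0)$ and constant for $\beta=0$. So the implicit function theorem provides the function $t(\beta)$ of the introduction.

\subsection*{An adapted coordinate}
Let $x=\psi(w)=w+O(w^2)$ be holomorphic near $0$. Put $\xi_j=\psi(w_j)$ and $\Gamma=8\pi\sum_jG(\cdot,\xi_j)$, and define $k$ near $0$ by
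\beq\label{k}he^\Gamma dx=\frac{|w|^{2N}e^{k(w)}}{\prod_j|w-w_j|^4}\,dw .\eeq
Explicitly,
$$\begin{aligned}k={}&\log V(\psi)-4\pi NH(\psi,0)+2\log|\psi'|+2N\log\Big|\frac\psi w\Big|\\&+\sum_j\Big(8\pi H(\psi(w),\psi(w_j))-4\log\Big|\frac{\psi(w)-\psi(w_j)}{w-w_j}\Big|\Big).\end{aligned}$$
Each term of the sum is harmonic in $w$ and in $w_j$. Therefore
\beq\label{lapk}\Delta k=|\psi'|^2(\Delta\log V)\circ\psi ,\eeq
and when $w_j=\beta e_j$ the function $k$ is smooth in $(b,w)$.

\begin{lemma}\label{chart}
There are polynomials $\psi_b(w)=w+O(w^2)$, smooth in $b$ near $0$, such that the function $k=k_b$ associated with $\psi_b$ and $w_j=\beta e_j$ satisfies
$$\partial_w^lk_b(0)=0\qquad\hbox{for }1\le l<2m,\ l\ne m .$$
\end{lemma}

\begin{proof}
Take $\psi=w+\sum c_lw^{l+1}$, with $l$ in the stated range. For $b=0$, the coefficient of $w^l$ in $k$ is $(l+1+N-2m)c_l=(l-m)c_l$ plus a polynomial in $c_1,\dots,c_{l-1}$. This triangular system has a solution with invertible Jacobian, and the solution persists for small $b$.
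\end{proof}

From now on configurations are parametrized by
$$\xi_j=\psi_b(w_j),\qquad w_j=\beta z_j,\qquad t\in T .$$
Then $k=k_b+\mathfrak h$, where $\mathfrak h$ is smooth in $(\beta,t,w)$, harmonic in $w$, and $O(r|t|)$. Let $\tilde t,\tilde\Psi,\tilde\Lambda$ be defined like $t(\beta),\Psi,\Lambda$, but in this parametrization. Keeping $\psi$ fixed and using the symmetry of $G$, we find
\beq\label{Phij}\Phi_j:=w_j\partial_{w_j}\Phi=\partial_{t_j}\Phi_0+D_wk(w_j),\qquad j=1,\dots,m.\eeq

\begin{lemma}\label{compare}
At $t=\tilde t(\beta)$ the numbers $\Phi_j$ are all equal, and
\beq\label{DPsi}m\Phi_1=\sum_jD_wk_b(w_j)+O(r^{m+1}|t|+r^2|t|^2),\qquad D\tilde\Psi=m\Phi_1+O(r^{m+1}|\Phi_1|).\eeq
Moreover there is a smooth map $\beta\mapsto\beta'=\beta+O(r^3)$ such that
$$\tilde\Psi(\beta)=\Psi(\beta')+O(|D\tilde\Psi(\beta)|^2),\qquad \tilde\Lambda(\beta)=\Lambda(\beta')+O(r^{-2N}|D\tilde\Psi(\beta)|).$$
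\end{lemma}

\begin{proof}
Criticality on $T$ means that the $\Phi_j$ are equal. Summing \eqref{Phij} gives the first formula in \eqref{DPsi}, because harmonicity implies $\av{D_w\mathfrak h}=O(r|t||w|^m)$. The second is the chain rule, the error coming from $D\psi_b,\,D\bar\psi_b=O(|b||w|^2)$.

Now write $\psi_b(w_j)=\beta'e_je^{t'_j}$ with $t'\in T$. Since $\sum w_j=O(r^2)$,
$$\log\frac{\beta'}\beta=\frac1m\sum_j\log\frac{\psi_b(w_j)}{w_j}=O(r^2).$$
At this configuration $\nabla_{t'}\Phi=O(|D\tilde\Psi|)$. By nondegeneracy $t'-t(\beta')=O(|D\tilde\Psi|)$. Both remaining estimates follow, because $|\beta'|^{2N}\mu_j$ is smooth in $(\beta',t')$.
\end{proof}

Consequently $\Psi$ and $\tilde\Psi$ have the same order of vanishing and the same leading term. In Theorem \ref{thC} both are even and have gradient $O(r^3)$ on $\R\mathbf n$, so they also have the same coefficient $c_4$. Thus the hypotheses on $\Psi$ hold for $\tilde\Psi$.

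We call the settings of Theorems \ref{thA}, \ref{thB}, \ref{thC} Cases I, II, III, and we put
$$\begin{array}{llll}
\hbox{I:}&q=2m,&n=3m,&r_\la=(\la\ell)^{1/(2m)};\\
\hbox{II:}&q=3,&n\hbox{ as in Theorem \ref{thB}},&r_\la=(\la\ell)^{1/(n+2N-4)};\\
\hbox{III:}&q=2,&n=4,&r_\la=(\la\ell)^{1/6}.
\end{array}$$

\begin{lemma}\label{jet}
Let $\hat k_b=k_b-k_b(0)$. One always has $\Delta\tilde\Psi(0)=m\Delta\log V(0)$. In each of the three cases
$$\hat k_b=O((r+|w|)^q),\qquad \tilde t=O(r^q).$$
In Case I, with $y=w^m$,
\beq\label{jetI}\av{\hat k_b}=\Pi_b(y)+P(y)+S_b .\eeq
Here $\Pi_b$ is a real polynomial of degree at most $2$, smooth in $b$, whose Laplacian $\Delta\Pi$ does not depend on $b$. The function $P$ is positively homogeneous of degree $3$ and smooth off $0$. The remainder $S_b$ is smooth in $(b,w)$ and is $O((r+|w|)^{3m+1})$.

In Case II there is $\alpha\ne0$ such that, with $X=\alpha w^2\bar w$ and $X_j=X(\beta e_j)$,
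\beq\label{jetII}\begin{gathered}\hat k_b=X+\bar X+O(|w|^4),\qquad \av{\hat k_0}=-\frac4N|X|^2+O(|w|^7),\\ \tilde t_j=\frac{2X_j+\bar X_j}N+O(r^4).\end{gathered}\eeq
\end{lemma}

\begin{proof}
If $\hat k_b=O((r+|w|)^i)$, then $\tilde t=O(r^i)$ by \eqref{Phij}, and \eqref{DPsi} gives
\beq\label{DPsi2}D\tilde\Psi=mD_w\av{k_b}(\beta)+O(r^{2i}+r^{m+1+i}).\eeq
By Lemma \ref{chart} this always applies with $i=2$. A real homogeneous polynomial of positive degree is determined by its image under $D_w$. So $\tilde\Psi$ and $m\av{\hat k_0}$ have the same quadratic part. This proves the first claim and settles Case III.

\emph{Case I.} By \eqref{lapk}, $\Delta k_b=O(|w|^{2m-2})$, and its Taylor term of degree $2m-2$ does not depend on $b$. Lemma \ref{chart} then gives $\hat k_b=2\Re(\alpha_1(b)w^m)+O(|w|^{2m})$, and \eqref{DPsi2} with $i=m$ gives
\beq\label{alpha}D\tilde\Psi=m^2\alpha_1(0)b+O(r^{2m}).\eeq
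Hence $\alpha_1(0)=0$, and we may take $i=2m$.

Expand $\av{\hat k_b}$ in $(b,w)$ up to weight $3m$, giving $b$ weight $m$ and $w$ weight $1$. The terms containing $b$ or $\bar b$ have degree at most $2m$ in $w$, so they are harmonic. Thus
$$\av{\hat k_b}=2\Re\big(\alpha_1(b)y+\alpha_2(b)y^2\big)+\sum_{i=2m}^{3m}P_i(w)+S_b,\qquad \alpha_2(0)=0,$$
where $P_i$ is a real homogeneous polynomial of degree $i$. By \eqref{DPsi2}, $D_w\av{k_b}(\beta)=O(r^{3m})$. This forces $P_i=0$ for $2m<i<3m$, and $D_wP_{2m}\in\operatorname{span}(y^2,|y|^2)$. So $P_{2m}$ is a quadratic form in $y$, and \eqref{jetI} holds with $P(w^m)=P_{3m}(w)$.

\emph{Case II.} Now $\Delta\log V(0)=0$ and $m\ge4$. So \eqref{lapk} and Lemma \ref{chart} give the formula for $\hat k_b$, with $16|\alpha|=|\nabla\Delta\log V(0)|$. By \eqref{Phij}, $(A\tilde t)_j=2X_j+\bar X_j+O(r^4)$. Both $(X_j)$ and $(\bar X_j)$ are eigenvectors of $A$ with eigenvalue $N$, which gives the formula for $\tilde t$. Consequently
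\beq\label{Xw}X(w_j)=X_j+\frac{X_j(5X_j+4\bar X_j)}N+O(r^7).\eeq
Since $\sum X_j^2=0$ and $\Phi_1=O(r^7)$, formula \eqref{DPsi} becomes
$$D_w\av{k_0}(\beta)+\frac{12}N|X(\beta)|^2=O(r^7).$$
This is the formula for $\av{\hat k_0}$.
\end{proof}

\subsection*{The approximate solution}
Put $\tau=t-\tilde t(\beta)$ and $\sigma=\ell^3\la r_\la^{q-2m}$, and fix $C_0>1$. We call $(\beta,\tau)$ \emph{admissible} if
$$C_0^{-1}r_\la\le r\le C_0r_\la,\qquad |D\tilde\Psi(\beta)|\le\sigma,\qquad|\tau|\le2\sigma .$$
All estimates below are uniform over admissible parameters. The derivative $D$ is taken at fixed $\tau$. The symbol $\partial$ stands for a derivative in any real component of $(\log\beta,\tau)$. Set
$$\de^2=\frac{\la e^{k_b(0)}}{8m^2}=\la\nu(1+O(|b|)),\qquad \e=\frac\de{r^m},\qquad \vt=r^q+\sigma .$$
In Case I we have $\e^2\asymp1/\ell$ and $\vt\asymp\sigma\asymp\ell^2r^{2m}$. In Cases II and III we have $\e^2\asymp r^{n-6}/\ell$ and $\e^2\asymp r^2/\ell$ respectively; there $\sigma=o(r^q)$ and $q<2m$. In all cases $\vt$ is bounded by a positive power of $\la$, and
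\beq\label{sizes}\begin{gathered}
\sigma\asymp\ell^3\e^2r^q,\qquad |t|\le C\vt,\qquad|\Phi_j|\le C\sigma,\qquad \ell\e^2\vt\le C\sigma,\\
\e^2|\log\e|\vt=o(\sigma),\qquad r^q\int_{|z|<1/r}(1+|z|)^{q-2m-2}dz\le C\vt .
\end{gathered}\eeq

Let $z=w/\beta$ and $\kappa(z)=k(\beta z)-k_b(0)$. By Lemma \ref{jet} and Taylor's formula,
\beq\label{kappa}|\kappa|+(1+|z|)|\nabla\kappa|+|D\kappa|\le C\big(r^q(1+|z|)^q+\vt\big),\eeq
and $\kappa,D\kappa$ are $O(\vt)$ in every $C^i(\{|z|\le2\})$. Define
\beq\label{g}a_j=\frac{m|z_j|^Ne^{\kappa(z_j)/2}}{|p_t'(z_j)|^2},\qquad g(z)=\sum_j\frac{a_je_j}{z-z_j}.\eeq
For $t=0$ and $\kappa=0$ we get $a_j=1/m$ and $g=g_0:=1/(z^m-1)$.

Fix a small $\rho>0$ and a smooth radial cutoff $\chi$, equal to $1$ on $\{|\cdot|\le\rho\}$ and supported in $\{|\cdot|<2\rho\}$. The approximate solution is
$$U=\Gamma-2\log\big(1+\chi(w)\e^2|g|^2\big).$$
It is smooth and vanishes on $\partial\Omega$. We write
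$$W=\la he^U,\qquad R=\Delta U+W,\qquad d(x)=\e r+\min_j|x-\xi_j| .$$
Let $\mathcal B_j$ be the component of $\{|1/g|<2\rho\}$ containing $\xi_j$. On $\mathcal B_j$ the function $s=1/g$ is a conformal coordinate, close to $z^m-1$.

\begin{lemma}\label{basic}
In $\mathcal B_j$,
\beq\label{inB}-\Delta U\,dx=\frac{8\e^2\,ds}{(\e^2+|s|^2)^2},\qquad W=-e^{E}\Delta U,\eeq
where $E(s)$ is $O(\vt)$ in $C^3$, $E(0)=0$ and $|\nabla E(0)|\le C\sigma$. Outside $\bigcup\mathcal B_j$,
\beq\label{outB}|R|\le\frac{C\e^2}{d^2}\Big(\vt\Big(\frac rd\Big)^2+r^q\Big(\frac rd\Big)^{2m-q}\Big).\eeq
Moreover $W\le C(\e r)^2d^{-4}$ in $\Omega$, and
\beq\label{res}\e|g|=\frac{\sqrt{\la\mu_j}}{|x-\xi_j|}\Big(1+O\Big(\frac{|x-\xi_j|}r\Big)\Big)\quad\hbox{in }\mathcal B_j .\eeq
\end{lemma}

\begin{proof}
For $|w|\le\rho$, Liouville's formula and \eqref{k} give
\beq\label{dens}-\Delta U\,dx=\frac{8\e^2|g'|^2\,dz}{(1+\e^2|g|^2)^2},\qquad W\,dx=\frac{8\e^2m^2|z|^{2N}e^\kappa\,dz}{|p_t|^4(1+\e^2|g|^2)^2}.\eeq
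So \eqref{inB} holds with
\beq\label{E}e^E=m^2|z|^{2N}e^\kappa\,|p_t^2g'|^{-2}.\eeq
The function $E$ depends smoothly on $(t,\kappa)$ and vanishes identically at $(0,0)$, so it is $O(\vt)$. We have $g'=-a_je_j(z-z_j)^{-2}(1+O(|z-z_j|^2))$. By the choice of $a_j$, this gives $E=0$ and $z\partial_zE=\Phi_j$ at $z_j$. Comparing the poles of $\la he^\Gamma dx=8\e^2e^E|g'|^2dz$ gives \eqref{res}.

Outside the $\mathcal B_j$ we have $|g-g_0|+(1+|z|)|g'-g_0'|\le C\vt/(1+|z|)$. Hence
$$\big|m^2|z|^{2N}|p_t|^{-4}-|g'|^2\big|\le C\vt(1+|z|)^{-4}.$$
Together with \eqref{kappa}, this proves \eqref{outB} for $|w|\le\rho$. For $|w|\ge\rho/2$,
\beq\label{far}|g|+|w\,\partial_wg|\le C(r^m+r\vt)/|w| .\eeq
So in the rest of $\Omega$ we have $\Delta U=O(\e^2(r^m+r\vt)^2)$ and $W=O(\la)=O(\e^2r^{2m})$, and \eqref{outB} holds there too. The bound on $W$ follows from the same formulas.
\end{proof}

The three theorems of the introduction will be derived from the following one.

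\begin{thm}\label{red}
In Case I the limit $\gamma$ exists. In each case, for small $\la$, there is a $C^1$ function $\mathcal F(\beta,\tau)$ on the admissible set whose critical points give solutions $U+\phi$ of \eqref{reg} with $\|\phi\|_\infty=o(1)$. It satisfies
\beq\label{redeq}\nabla_\tau\mathcal F=-\nabla_\tau\Re(\tau^\top A\tau)+o(\sigma),\qquad D\mathcal F=D\big(\tilde\Psi+\la\ell\,\mathcal C\big)+o(r^n),\eeq
where, in Cases I, II, III respectively, and with a constant $c_*>0$,
$$\mathcal C(\beta)=\frac14\Re(\bar\gamma\beta^m),\qquad \mathcal C(\beta)=-c_*r^{4-2N},\qquad \mathcal C(\beta)=\frac{\nu\,\Delta\log V(0)}{24r^2}.$$
\end{thm}

\section{Analysis of the linearized operator}

Let $L=\Delta+W$ and $\|f\|_*=\|d^2f\|_\infty+\|f\|_1$. In $\mathcal B_j$ put $\omega=s/\e$. Define complex functions $Y_j$, supported in $\mathcal B_j$, by
$$Y_j\,dx=\chi(s)\frac{\omega}{(1+|\omega|^2)^2}\,d\omega .$$
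Then $|Y_j|\le C\e r\,d^{-3}$ and $\int Y_j=0$. For $c\in\C^m$ write $c\cdot Y=\sum_j\Re(\bar c_jY_j)$.

We use the following nondegeneracy result \cite{BP,CL}: the bounded solutions of $\Delta\phi+8(1+|\omega|^2)^{-2}\phi=0$ in $\R^2$ are the linear combinations of
\beq\label{ker}\frac{|\omega|^2-1}{|\omega|^2+1},\qquad\frac{\Re\omega}{1+|\omega|^2},\qquad\frac{\Im\omega}{1+|\omega|^2}.\eeq
The next estimate is modelled on \cite{DKM}. We prove it because our points collapse, and because in Case I the ratio $\e$ is only logarithmically small.

\begin{prop}\label{lin}
For small $\la$ and every $f\in L^\infty(\Omega)$, the problem
$$L\phi=f+c\cdot Y\ \hbox{ in }\Omega,\qquad\phi=0\ \hbox{ on }\partial\Omega,\qquad\int_\Omega\phi Y_j=0\quad(j=1,\dots,m)$$
has a unique solution $(\phi,c)$, and $\|\phi\|_\infty+|c|\le C\ell\|f\|_*$.
\end{prop}

\begin{proof}
By the Fredholm alternative it suffices to prove the estimate. Suppose that $\|\phi\|_\infty+|c|=1$ and $\ell\|f\|_*\to0$ along a sequence $\la\to0$. Let $\Omega_j$ be the set of points of $\Omega$ whose nearest centre is $\xi_j$, and let $M_j=\int_{\Omega_j}W\phi$.

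\emph{Step 1: the numbers $M_j$ are small.} Let
$$Z=\frac{1-\chi(w)\e^2|g|^2}{1+\chi(w)\e^2|g|^2}.$$
For $|w|\le\rho$ we have $LZ=RZ$. So Lemma \ref{basic} and \eqref{far} give $\|LZ\|_1\le C\vt=o(1/\ell)$. We test the equation with $Z-1$, which vanishes near $\partial\Omega$. Since $L(Z-1)=LZ-W$ and $Y_j$ is odd in $\omega$,
$$\sum_jM_j=o(1/\ell).$$
Next we test with $\chi(s)(Z-1)$ on $\mathcal B_j$. Where $\nabla\chi(s)\neq0$, the function $Z-1$ is $O(\e^2)$ in $C^1$ with respect to $s$. Also $W$ has mass $O(\e^2)$ outside the sets $\{|s|<\rho\}$. Hence
$$M_j=O(\e^2)+o(1/\ell).$$

\emph{Step 2: decay.} Put $d_j=\e r+|x-\xi_j|$ and $G_j=-\frac1{2\pi}\log d_j+H(\cdot,\xi_j)$. By scaling,
$$\int_{\R^2}\Big|\log\frac{|x-x'|}{d_j(x)}\Big|\frac{\e r\,dx'}{d_j(x')^3}\le C\Big(\frac{\e r}{d_j(x)}\Big)^{1/2}.$$
The Green potential of $f$ is $O(\ell\|f\|_*)=o(1)$, and $|W\phi-c\cdot Y|\le C\e r\,d^{-3}$. Green's formula therefore gives, uniformly in $\Omega$,
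$$\phi=\sum_jM_jG_j+O\big((\e r/d)^{1/2}\big)+o(1).$$
Since $|G_1|\le C\ell$ and $|G_j-G_1|\le C|\log\e|\le C\ell$, Step 1 shows that the sum is $o(1)$. Thus
\beq\label{decay}|\phi|\le C(\e r/d)^{1/2}+o(1).\eeq

\emph{Step 3: the limit.} Pass to a subsequence. Then $c$ converges, and in the variable $\omega$ of $\mathcal B_j$ the function $\phi$ converges locally uniformly to a solution of
$$\Delta\phi_j+\frac{8\phi_j}{(1+|\omega|^2)^2}=\frac{\Re(\bar c_j\omega)}{(1+|\omega|^2)^2}.$$
By \eqref{decay}, $\phi_j$ tends to $0$ at infinity. Testing with $\omega/(1+|\omega|^2)$ gives $c_j=0$. So $\phi_j$ is a combination of the functions \eqref{ker}. The decay excludes the first of them, and the orthogonality conditions exclude the other two. Hence $\phi_j=0$. With \eqref{decay} we get $\|\phi\|_\infty+|c|\to0$, a contradiction.
\end{proof}

\section{Estimate of the error term}

In the next proposition the derivatives are taken at fixed $x$.

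\begin{prop}\label{err}
There is $c^0\in\C^m$ with $|c^0|\le C\e\sigma$ such that
$$\|R-c^0\cdot Y\|_*\le C\e^2|\log\e|\vt .$$
Moreover $\|DR\|_1\le C(\sigma+\e\vt)$, $\|\nabla_\tau R\|_1\le C\e$ and $\|\partial U\|_\infty+\|\partial Y_j\|_1\le C/\e$.
\end{prop}

\begin{proof}
Take $c_j^0=8\e\nabla E(0)$, with the function $E$ of $\mathcal B_j$. There
$$(R-c^0\cdot Y)\,dx=\frac{8\e^2}{(\e^2+|s|^2)^2}\big(e^E-1-\chi(s)\nabla E(0)\cdot s\big)\,ds,$$
and the bracket is $O(\vt|s|^2)$. With \eqref{outB} and \eqref{sizes} this gives the first estimate.

In $\mathcal B_j$ the quantities $\partial s$, $\partial\log|ds/dx|$ and $\partial\log\e$ are bounded. It follows that $|\partial\Delta U|\le C|\Delta U|/(\e+|s|)$, that $\|\partial Y_j\|_1\le C/\e$, and that
\beq\label{dU}\partial U=-\frac{4\Re(\bar s\,\partial s)}{\e^2+|s|^2}+O(1).\eeq
Now $E(0)=0$ for all values of the parameters, and $Dt,D\kappa=O(\vt)$. Hence
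$$|E|\le C|s|(\sigma+\vt|s|),\qquad|DE|\le C(\sigma+\vt|s|),\qquad|\nabla_\tau E|\le C(\sigma+|s|).$$
Differentiate $R=-(e^E-1)\Delta U$, and use $\int_{\mathcal B_j}|s||\Delta U|\le C\e$ and $\sigma\le\e$. This gives the required bounds on $\mathcal B_j$.

Outside the $\mathcal B_j$ we have $\partial U=O(1)$. At fixed $x$, $\partial z=O(|z|)$. Also $Dt$, $Da_j$ and $D\kappa$ obey the bounds used for $t$, $a_j-1/m$ and $\kappa$ in the proof of \eqref{outB}. So $DR$ satisfies \eqref{outB} as well. Finally, by \eqref{dens}, $\nabla_\tau W$ and $\nabla_\tau\Delta U$ are both $O(\e^2r^2d^{-4})$ for $|w|\leq\rho$, and they are $O(\e^2r^2)$ elsewhere. Integration completes the proof.
\end{proof}

The energy of $U$ is given by an almost exact formula.

\begin{lemma}\label{energy}
Let $\mathcal M=\int_\Omega W$. Then
$$J(U)=C_\la-8\pi\Phi-\mathcal M+\mathcal E,$$
where $C_\la$ depends only on $\la$, $|D\mathcal E|\le C\e^4\vt^2$ and $|\nabla_\tau\mathcal E|\le C\e^4\vt$.
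\end{lemma}

\begin{proof}
By Green's formula,
$$\frac12\int_\Omega|\nabla U|^2=4\pi\sum_jU(\xi_j)-\int_\Omega(-\Delta U)\log(1+\chi\e^2|g|^2).$$
By \eqref{res}, $U(\xi_j)=\Gamma_j-2\log(\la\mu_j)$, so $\sum_jU(\xi_j)=-2\Phi-2m\log(\la/8)$. Since $\e g$ is a rational map of degree $m$,
$$\int_\C\frac{8\e^2|g'|^2}{(1+\e^2|g|^2)^2}\log(1+\e^2|g|^2)\,dz=m\int_\C\frac{8\log(1+|\omega|^2)}{(1+|\omega|^2)^2}\,d\omega=8\pi m .$$
The integrands over $\Omega$ and over $\C$ agree for $|w|\le\rho$. Elsewhere both are of fourth order in $\e g$. There $g$ and $Dg$ satisfy \eqref{far}, while $\nabla_\tau g=O(r/|w|)$. As $r^{2m}\le\vt$, the estimates follow.
\end{proof}

\section{The nonlinear problem}

Let $\mathcal N(\phi)=W(e^\phi-1-\phi)$. We first solve \eqref{reg} up to a combination of the $Y_j$:
\beq\label{inter}R+L\phi+\mathcal N(\phi)=c\cdot Y,\qquad\phi|_{\partial\Omega}=0,\qquad\int_\Omega\phi Y_j=0 .\eeq

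\begin{prop}\label{nonl}
For small $\la$, problem \eqref{inter} has a solution which is $C^1$ in $(\beta,\tau)$ and satisfies $\|\phi\|_\infty+|c|\le C\sigma|\log\e|$. At a critical point of
$$\mathcal F:=-\frac1{8\pi}J(U+\phi)$$
we have $c=0$. Moreover
\beq\label{dF}\begin{aligned}\nabla_\tau\mathcal F&=-\nabla_\tau\Re(\tau^\top A\tau)+\frac1{8\pi}\nabla_\tau\mathcal M+o(\sigma),\\ D\mathcal F&=D\tilde\Psi+\frac1{8\pi}D\mathcal M+o(r^n).\end{aligned}\eeq
\end{prop}

\begin{proof}
Since $\|W\|_*\le C$, for $\|\phi_1\|_\infty,\|\phi_2\|_\infty\le1$ we have
$$\|\mathcal N(\phi_1)-\mathcal N(\phi_2)\|_*\le C(\|\phi_1\|_\infty+\|\phi_2\|_\infty)\|\phi_1-\phi_2\|_\infty .$$
By Proposition \ref{err} and \eqref{sizes}, $\ell\|R-c^0\cdot Y\|_*\le C\sigma|\log\e|$. Also $\ell\sigma|\log\e|\to0$. So Proposition \ref{lin}, with unknowns $(\phi,c-c^0)$, turns \eqref{inter} into a fixed point problem for a contraction on a ball of radius $C\sigma|\log\e|$ in $L^\infty$. The linearization at the fixed point is invertible for the same reason, and the implicit function theorem gives $C^1$ dependence.

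Differentiating the orthogonality conditions, we obtain
\beq\label{dJ}\partial J(U+\phi)=-\int(c\cdot Y)\,\partial U+\int\phi\,(c\cdot\partial Y).\eeq
In $\mathcal B_j$ we have $\partial s=-s'(\xi_j)\partial\xi_j+O(|s|)$, where $s'=ds/dx$. By \eqref{dU},
$$\e\,\partial J(U+\phi)=-\pi\sum_j\Re\big(\bar c_j\,s'(\xi_j)\,\partial\xi_j\big)+o(|c|).$$
Now $|\xi_js'(\xi_j)|\to m$, and the map $(\log\beta,\tau)\mapsto(\log\xi_j)_j$ has a uniformly invertible differential. Hence $c=0$ at a critical point.

Next insert \eqref{inter} in the first integral of \eqref{dJ}. Using $\partial J(U)=-\int R\,\partial U$ and $L\partial U=\partial R$, we get
$$|\partial J(U+\phi)-\partial J(U)|\le C\sigma|\log\e|\,\|\partial R\|_1+C\e^{-1}\sigma^2|\log\e|^2 .$$
For derivatives in $\tau$ the right side is $o(\sigma)$. For $D$ it is $O(\ell^8\e^3r^{2q})$. Finally, by the definition of $\tilde t$,
$$\nabla_\tau\Phi=-\nabla_\tau\Re(\tau^\top A\tau)+o(\sigma),\qquad D\Phi=D\tilde\Psi+O(\sigma^2).$$
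By Lemma \ref{energy} it remains to check that $\ell^8\e^3r^{2q}=o(r^n)$, since this term dominates $\sigma^2$ and $\e^4\vt^2$. In Case I it holds because $2q>n$. In Cases II and III it holds because $\e^2r^{2q}\le Cr^n$ and $\e$ is bounded by a positive power of $\la$.
\end{proof}

\section{Proof of the main results}

\subsection*{Proof of Theorem \ref{red}}
In view of \eqref{dF}, we must show that $\gamma$ exists in Case I, and that
\beq\label{goal}\nabla_\tau\mathcal M=o(\sigma),\qquad D\mathcal M=8\pi\la\ell\,D\mathcal C+o(r^n).\eeq

Let $\chi_1(w)=\chi(2w)$ and $\Theta=\chi_1(e^\kappa-1)$, regarded as a function of $z$. We use the functional $\mathcal I$ and the norm $\|\cdot\|$ of Lemma \ref{A2}. By \eqref{dens}, $\mathcal M=\mathcal I(\e,t,\Theta)+\mathcal M'$, where
$$\mathcal M'=\int_\Omega(1-\chi_1)W\,dx-\int_\C(1-\chi_1)\frac{8m^2\de^2|w|^{2N}\,dw}{\prod_j|w-w_j|^4(1+\e^2|g|^2)^2}.$$
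If $t$ and $g$ are replaced by $0$, both integrands become $\la$ times smooth functions of $b$. Since $w_j-\beta e_j=O(r|t|)$, estimate \eqref{far} gives
$$|D\mathcal M'|\le C\la(r^m+r\vt)=o(r^n),\qquad|\nabla_\tau\mathcal M'|\le C\la=o(\sigma).$$
So only $\mathcal I$ matters.

By \eqref{kappa} and \eqref{sizes}, $\|\Theta\|+\|D\Theta\|\le C\vt$ and $\|\nabla_\tau\Theta\|\le C$. Let $\Theta_0=\chi_1(e^{\hat k_b}-1)$, which does not depend on $\tau$. Then
$$\Theta=\Theta_0+\chi_1\mathfrak h+\Theta_0(e^{\mathfrak h}-1)+\chi_1(e^{\mathfrak h}-1-\mathfrak h).$$
Since $\mathfrak h$ is harmonic, $\chi_1\av{\mathfrak h}$ is a real affine function of $w^m$ plus a remainder of size $|t|\min(|w|^{2m},|w|^m)$. The norm of this remainder is at most $C|t|\ell r^{2m}\le C|t|\vt$. Let $\mathcal K$ be either of the functions $\mathcal L,\mathcal T$ of Lemma \ref{A2}, and let $\mathcal K'$ be its differential in $\Theta$ at the origin. That lemma gives
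\beq\label{K}\mathcal K=\mathcal K'\av{\Theta_0}+\mathcal R,\qquad|\mathcal R|+|D\mathcal R|\le C\vt^2,\qquad|\nabla_\tau\mathcal R|\le C\vt .\eeq
As $\e$ does not depend on $\tau$, we get $\nabla_\tau\mathcal I=O(\e^2|\log\e|\vt)=o(\sigma)$. This is the first half of \eqref{goal}.

For the second half we introduce the smooth function
$$\mathcal L_0(\beta)=\sum_ja_j^2\Delta\kappa(z_j)\Big|_{\tau=0}.$$
By \eqref{res} and \eqref{lapk}, $\e^2\mathcal L_0=\la\tilde\Lambda$. Since $\Delta\kappa=O(r^q)$ for $|z|\le2$, and $z\partial_zE=\Phi_j=O(\sigma)$ at $z_j$,
\beq\label{LL0}|\mathcal L-\mathcal L_0|+|D(\mathcal L-\mathcal L_0)|\le C\vt\sigma .\eeq

\emph{Case I.} By \eqref{jetI} and $\Delta_w=m^2|w|^{2N}\Delta_y$,
$$\la\tilde\Lambda=m\de^2\big(\Delta\Pi+\Delta P(b)\big)+O(\la r^{m+1}).$$
By Lemma \ref{compare}, $\la\Lambda$ has the same expansion. On the unit circle $\Delta P=9P+\partial_\varphi^2P$. Hence $\gamma$ exists, and
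\beq\label{gamma}\la\gamma=m\,\Delta\Pi\;\nabla_b\de^2\big|_{b=0}+\frac{8m}\pi\la\nu\int_0^{2\pi}P(e^{{\rm i}\varphi})e^{{\rm i}\varphi}d\varphi .\eeq
Since $e^{\hat k_b}-1-\hat k_b=O((r+|w|)^{4m})$, we have $\av{\Theta_0}=\chi_1(\Pi_b+P+S_b)$, with a new remainder $S_b$ of the same kind. Call this function $f_b(y)$. By \eqref{K} and \eqref{dI},
$$D\mathcal I=8m\,D\int_\C\frac{\de^2(f_b(y)-f_b(b))}{(\de^2+|y-b|^2)^2}\,dy+O(\vt^2).$$
Lemma \ref{A3} and \eqref{gamma} now give $\nabla_b\mathcal I=2\pi\la\ell\gamma+o(\la\ell)$. Since $\la\ell|b|\asymp r^{3m}$, this proves \eqref{goal}.

\emph{Case II.} By \eqref{jetII} and $6<2m$, we have $\|\av{\Theta_0}\|+\|D\av{\Theta_0}\|\le Cr^6$. So \eqref{K} gives
$$D(\e^2\mathcal T)=O(\e^2r^6)=o(r^n).$$
It remains to compute
$$\mathcal L_0=\frac4{m^2}\sum_j\frac{m^2a_j^2}{|z_j|^2}\,(D_w\bar D_wk_b)(w_j),\qquad \bar D_w=\bar w\partial_{\bar w}.$$
By \eqref{jetII} and Lemma \ref{poly}, up to $O(r^4)$,
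$$\log|z_j|=\frac3N\Re X_j,\qquad\kappa(z_j)=2\Re X_j,\qquad\log\frac{|p_t'(z_j)|}m=\frac{2(N-1)}N\Re X_j .$$
Therefore
$$\frac{m^2a_j^2}{|z_j|^2}=1+\Big(\frac{6(N-1)}N+2-\frac{8(N-1)}N\Big)\Re X_j+O(r^4)=1+\frac2N\Re X_j+O(r^4).$$
Since $D_w\bar D_w(X+\bar X)=4\Re X$, formula \eqref{Xw} gives
$$(D_w\bar D_wk_b)(w_j)=(D_w\bar D_wk_0)(\beta e_j)+\frac4N\Re\big(5X_j^2+4|X_j|^2\big)+O(r^7).$$
Multiply the last two formulas and average over $j$. In units of $|\alpha|^2r^6/N$ there are three contributions. The term $D_w\bar D_w\av{k_0}$ gives $-36$, by \eqref{jetII}. The displacement of the points gives $16$. The product $\frac2N\Re X_j\cdot4\Re X_j$ gives $4$. Thus
$$\mathcal L_0=-\frac{64|\alpha|^2}{mN}r^6+O(r^7).$$
This can be differentiated, because $\mathcal L_0$ is smooth. Now $\e^2=\la\nu r^{-2m}(1+O(|b|))$ and $|\log\e|\sim\frac{n-6}{2(n+2N-4)}\ell$. So \eqref{LL0} and \eqref{Iexp} give \eqref{goal}, with
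$$c_*=\frac{16\nu|\alpha|^2(n-6)}{mN(n+2N-4)} .$$

\emph{Case III.} Here $D(\e^2\mathcal T)=O(\e^2r^2)=o(r^4)$. Also $\mathcal L_0=\frac12\Delta\log V(0)\,r^2+O(r^3)$ and $|\log\e|\sim\ell/6$. Again \eqref{LL0} and \eqref{Iexp} give \eqref{goal}.\qed

\subsection*{Proof of Theorems \ref{thA}, \ref{thB} and \ref{thC}}
It suffices to find a critical point of $\mathcal F$. Indeed, \eqref{res} and $\|\phi\|_\infty\to0$ then give \eqref{profile}, and Lemma \ref{basic} gives the convergence of the measures. Also $\la\asymp\e^2r^{2m}=o(r^{2m})$.

We work in a set
$$\mathcal X=\mathcal D\times\{\tau\in T:\ |\Re\tau|\le\sigma,\ |\Im\tau|\le\sigma\},$$
where $\mathcal D$ is a region of the $\beta$-plane. On each region chosen below, $|D\tilde\Psi|\le Cr^n\le\sigma$. So $\mathcal X$ is admissible for a suitable $C_0$. By \eqref{redeq}, $\nabla\mathcal F$ points strictly inward on the face $|\Re\tau|=\sigma$ and strictly outward on the face $|\Im\tau|=\sigma$. Suppose that $\nabla_\beta\mathcal F(\cdot,\tau)$ has no zero on $\partial\mathcal D$ for any $\tau$, and has nonzero degree in $\mathcal D$. Then the product formula for the degree yields a critical point in $\mathcal X$.

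\emph{Case I.} Put $b=\sqrt{\la\ell}\,\zeta$, and let $\mathcal D$ correspond to a small disc around $\zeta_0$ under a branch of the $m$-th root. By \eqref{redeq}, $(\la\ell)^{-3/2}\nabla_\zeta\mathcal F\to\nabla F$ uniformly, so the degree is nonzero. Shrinking the disc slowly as $\la\to0$ gives the asymptotics of $\beta_\la$.

\emph{Case II.} Put $\beta=r_\la\zeta$. Locally uniformly in $\zeta\neq0$,
$$r_\la^{-n}\nabla_\zeta\mathcal F\to\nabla\big(\Psi_n(\zeta)-c_*|\zeta|^{4-2N}\big).$$
Along a ray on which $\Psi_n<0$, the radial component of the limit is positive for small $|\zeta|$ and negative for large $|\zeta|$.

Suppose first that $\Psi_n$ is not constant on the unit circle. Its negative minimum there is an isolated critical point of a trigonometric polynomial. Take for $\mathcal D$ a thin and long annular sector around that direction. The radial derivative has opposite signs on the two arcs, and the angular derivative has opposite signs on the two sides. So the degree is $\pm1$.

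Suppose now that $\Psi_n$ is a negative constant on the circle. Take for $\mathcal D$ a large annulus, so that $\nabla\mathcal F$ points strictly inward over $\partial\mathcal D$. We use Wa\.zewski's retraction argument. If $\mathcal F$ has no critical point in $\mathcal X$, choose a smooth vector field uniformly close to $\nabla\mathcal F$. Along its orbits $\mathcal F$ increases at a uniform rate, so every orbit leaves $\mathcal X$. It can do so only through the face $|\Im\tau|=\sigma$, and transversally. Fix the initial values of $\beta$ and $\Re\tau$. The exit map then retracts the ball $\{|\Im\tau|\le\sigma\}$ onto its boundary, which is impossible.

\emph{Case III.} Rotate so that $\mathbf n=1$, and put $a=\Delta\log V(0)$. By Lemma \ref{jet}, the even function $\tilde\Psi$ has quadratic part $a\beta_2^2$. Let $\zeta_0=(\nu a/48c_4)^{1/6}$ and, for small $\iota>0$,
$$\mathcal D=\{|\beta_1-\zeta_0r_\la|\le\iota r_\la,\ |\beta_2|\le C_1r_\la^3\}.$$
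By \eqref{redeq},
$$\partial_{\beta_1}\mathcal F=4c_4\beta_1^3-\frac{\nu a\la\ell}{12\beta_1^3}+o(r^3),\qquad\partial_{\beta_2}\mathcal F=2a\beta_2+O(r^3),$$
where for small $\la$ the last constant does not depend on $C_1$. If $C_1$ is large, each component has opposite signs on the corresponding pair of sides of $\mathcal D$. So the degree is $\pm1$, and we conclude by letting $\iota\to0$ slowly.\qed

\subsection*{Proof of Corollary \ref{cor}}
Add to $\log V$ a homogeneous polynomial $\mathcal P$ of degree $i\geq2$ with $\mathcal P(e_1x)=\mathcal P(x)$. Then $\Phi(\beta,t)$ changes by $m\mathcal P(\beta)+O(r^i|t|)$, and $t(\beta)=O(r)$. So $\Psi$ changes by $m\mathcal P+O(r^{i+1})$. We can therefore prescribe the Taylor terms of $\Psi$ one degree after another, among invariant polynomials.

In case (b) we arrange $\Psi=-|\beta|^8+O(r^9)$. By invariance $\nabla\Delta\mathcal P(0)=0$, so Theorem \ref{thB} applies. In case (c) we arrange $\Psi=\beta_2^2+|\beta|^4+O(r^6)$. Then $\Delta\log V(0)=1$ by Lemma \ref{jet}, so Theorem \ref{thC} applies.

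In case (a) we first add a harmonic term $\Re(cx^m)$ which makes $\alpha_1(0)=0$ in \eqref{alpha}. The derivation of that formula used only $\Delta\log V=O(|x|^{2N})$, so now $\Psi=O(r^{2m})$. Next we remove the terms of degrees $2m,\dots,3m-1$, which preserves $\Delta\log V=O(|x|^{2N})$. Finally we add $M p(x^m)$, where $p(y)=y_1^2y_2+y_1y_2^2$. Since $\mu_j=\nu m^{-2}r^{-2N}(1+O(r))$, this changes $\Lambda$ by $Mm\nu\Delta p(b)+O(r^{m+1})$. Hence it changes $F$ by $Mm(p+\frac\nu4\Delta p)$. The function $p+\frac\nu4\Delta p$ has a nondegenerate critical point at $\sqrt{\nu/2}\,(1,-1)$. So Theorem \ref{thA} applies for large $M$.

For the last assertion take $V_0=1$. Changing $V$ by a smooth $O(|x|^{3m+1})$ term affects neither the hypotheses of Theorem \ref{thA} nor $F$. So we may replace $e^{\mathcal P}$ by its Taylor polynomial of degree $3m$ plus a large multiple of $|x|^{4m}$.\qed

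\subsection*{Verification of Example \ref{exs}}
In $B_1$ we have $H(x,x')=\frac1{2\pi}\log|1-x\bar x'|$, so $\nu=1/(8m^2)$ and
$$\Phi=\Phi_0(t)+\sum_j\log V(\xi_j)-2\sum_{l\ge1}\frac1l\Big|\sum_j\xi_j^l\Big|^2 .$$
At $t=0$ the last term equals $2m\log(1-r^{2m})$ and is critical on $T$. In (c), $t(\beta)=0$ by symmetry, and the formula follows.

In (a), $t(\beta)=O(r^{2m})$. Hence $\Psi=mp(b)+O(r^{3m+1})$ and $\Lambda=m\nu(8+\Delta p(b))+O(r^{m+1})$. So $F=m\big(p+\frac{1}{32m^2}\Delta p\big)$.

In (b), $\log V=X+\bar X-\frac4N|X|^2$ with $X=\frac12x^2\bar x$, and $t_j=(2X_j+\bar X_j)/N+O(r^5)$. The first two terms of $\Phi$ contribute $\Re(t^\top At)-\frac{4m}N|X(\beta)|^2+O(r^9)=O(r^9)$ to $\Psi$. In the series, $\sum_j\xi_j=\frac m{2N}r^4+O(r^6)$. The term $l=m$ gives $-2mr^{2m}+O(r^9)$, and the others are $O(r^{10})$.

\appendix
\section{Integral expansions}

\begin{lemma}\label{A1}
For $f\in C^3$ supported in $B_1$ and $0<\e\le\frac12$,
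$$\int\frac{\e^2f(s)\,ds}{(\e^2+|s|^2)^2}=\pi f(0)+\frac\pi2\e^2|\log\e|\,\Delta f(0)+\e^2T_\e f,$$
where $T_\e$ and $\e\partial_\e T_\e$ are uniformly bounded linear functionals on $C^3$.
\end{lemma}

\begin{proof}
The Taylor polynomial of degree $2$ of $f$ has angular mean $f(0)+\frac14\Delta f(0)|s|^2$. Its integral over $B_1$ against the kernel is
$$\frac{\pi f(0)}{1+\e^2}+\frac\pi4\e^2\Delta f(0)\Big(\log(1+\e^{-2})-\frac1{1+\e^2}\Big).$$
The Taylor remainder is $O(\|f\|_{C^3}|s|^3)$. Both $(\e^2+|s|^2)^{-2}$ and its image under $\e\partial_\e$ are $O(|s|^{-4})$, and $|s|^{-1}$ is integrable on $B_1$.
\end{proof}

For a real function $\Theta$ on $\C$ let
$$\|\Theta\|=\|\Theta\|_{C^6(\{|z|\le2\})}+\int_{|z|>2}\frac{|\Theta|}{|z|^{2m+2}}\,dz .$$
For small $t\in T$ and small $\|\Theta\|$, define $a_j$, $g$ and $E$ by \eqref{g} and \eqref{E}, with $e^\kappa=1+\Theta$ on $\{|z|\le2\}$. Put
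$$\mathcal I(\e,t,\Theta)=\int_\C\frac{8\e^2m^2|z|^{2N}(1+\Theta)}{|p_t|^4(1+\e^2|g|^2)^2}\,dz,\qquad\mathcal L(t,\Theta)=\sum_ja_j^2\big(\Delta\kappa+|\nabla_zE|^2\big)(z_j).$$

\begin{lemma}\label{A2}
For $0<\e\leq\frac12$,
\beq\label{Iexp}\mathcal I=8\pi m+4\pi\e^2|\log\e|\,\mathcal L(t,\Theta)+\e^2\mathcal T(\e,t,\Theta).\eeq
The functions $\mathcal L$, $\mathcal T$ and $\e\partial_\e\mathcal T$ are bounded in $C^2$ with respect to $(t,\Theta)$ near the origin, uniformly in $\e$, and they vanish at the origin. Their differentials at the origin depend only on $\av\Theta$, and vanish when $\av\Theta$ is a real affine function of $z^m$. If $\av\Theta(z)=f(z^m)$, the differential of $\mathcal I$ at the origin is
\beq\label{dI}8m\int_\C\frac{\e^2(f(y)-f(1))}{(\e^2+|y-1|^2)^2}\,dy .\eeq
\end{lemma}

\begin{proof}
Split the integral with the cutoffs $\chi(s)$ around the points $z_j$. The outer piece is $\e^2$ times a function which is smooth in $(\e^2,t,\Theta)$. To each inner piece apply Lemma \ref{A1} to $8\chi e^E$, which is a $C^2$ function of $(t,\Theta)$ with values in $C^3$. At $z_j$ we have $E=0$, $|ds/dz|=1/a_j$ and $\Delta_zE=\Delta\kappa$. This gives \eqref{Iexp} and the bounds.

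The functions $\mathcal I$ and $\mathcal L$ are invariant under $(t_j,\Theta(z))\mapsto(t_{j+1},\Theta(e_1z))$. So their differentials at the origin depend only on the average of $(t,\Theta)$ under this action, which is $(0,\av\Theta)$. For $t=0$ and $\Theta=f(z^m)$, the substitution $y=z^m$ gives
$$\mathcal I=8\pi m+8m\int_\C\frac{\e^2(f(y)-f(1))}{\big(\e^2(1+f(1))+|y-1|^2\big)^2}\,dy .$$
This proves \eqref{dI}, which vanishes for affine $f$ by oddness. The function $\mathcal L$ vanishes at the origin and has differential $m^{-1}\Delta\av\Theta(1)$, which also vanishes for affine $f$. The statements on $\mathcal T$ now follow from \eqref{Iexp}.
\end{proof}

\begin{lemma}\label{A3}
In Case I, let $f_b=\chi_1(\Pi_b+P+S_b)$, with $\Pi_b,P,S_b$ as in \eqref{jetI}, be regarded as a function of $y=w^m$. Then
$$\begin{aligned}\nabla_b\int_\C\frac{\de^2(f_b(y)-f_b(b))}{(\de^2+|y-b|^2)^2}\,dy={}&\frac\pi4\ell\,\Delta\Pi\;\nabla_b\de^2\big|_{b=0}\\&+2\la\ell\nu\int_0^{2\pi}P(e^{{\rm i}\varphi})e^{{\rm i}\varphi}d\varphi+o(\la\ell).\end{aligned}$$
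\end{lemma}

\begin{proof}
Recall that $\de^2/\la$ is a smooth positive function of $b$. In Case I we have $|\log\de|\sim|\log|b||\sim\ell/2$ and $|\log\e|=o(\ell)$. Lemma \ref{A1}, applied with parameter $\de$ to $(\chi_1\Pi_b)(b+\cdot)$, shows that $\chi_1\Pi_b$ contributes the first term on the right, up to $o(\la\ell)$.

Split $\chi_1(P+S_b)=f^{\rm in}+f^{\rm out}$ with a smooth cutoff in $|y|/|b|$, so that $f^{\rm in}$ is supported in $|y|\le3|b|$ and $f^{\rm out}$ in $|y|\ge2|b|$. After the scaling $y=by'$, the function $f^{\rm in}$ and its $D$-derivative are $O(|b|^3)$, uniformly and in $C^3$ near $y'=1$. By Lemma \ref{A1}, $f^{\rm in}$ contributes $O(\e^2|\log\e||b|^2)=o(\la\ell)$ to the gradient.

For $f^{\rm out}$, which vanishes near $b$, we differentiate under the integral. On its support,
$$\nabla_b\frac{\de^2}{(\de^2+|y-b|^2)^2}=\frac{4\de^2y}{|y|^6}+O\Big(\frac{\la|b|}{|y|^6}+\frac\la{|y|^4}\Big).$$
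There Taylor's formula gives $|S_b|+|y||\nabla_bS_b|\le C|y|^{3+1/m}$. The derivative of the cutoff is $O(1/|b|)$ and is supported where $|y|\asymp|b|$. So every resulting integral is $O(\la)$, except
$$4\de^2\int_{|b|<|y|<1}\frac{P(y)\,y}{|y|^6}\,dy=4\de^2\big|\log|b|\big|\int_0^{2\pi}P(e^{{\rm i}\varphi})e^{{\rm i}\varphi}d\varphi .$$
This gives the second term.
\end{proof}

\end{document}
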